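\documentclass[a4paper]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}[1]{{\rm E}\left[{#1}\right]}
\renewcommand{\Pr}[1]{{\rm Pr}\left[{#1}\right]}
\newcommand{\Prt}[1]{\widetilde{\rm Pr}\left[{#1}\right]}
\newcommand{\Ht}{\tilde H}
\newcommand{\Ecr}{E_{\rm cr}}
\newcommand{\EB}{E_{\rm B}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Compression Rates for Sources with \\ Side Information and Growing Look-Ahead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lossless compression of $n$ memoryless source symbols is studied for a decoder that must reproduce symbol $i$ after seeing the side information up to time $i+\ell$. Weissman and El Gamal showed that bounded look-ahead can make side information useless, while look-ahead growing faster than $\log n$ achieves the Slepian-Wolf rate. Super-logarithmic growth is shown here to be necessary as well, unless a conditional variance vanishes. For $\ell\approx c\log n$, the minimum rate is determined for all $c$ above a critical value and is given by a sphere-packing formula. If all source letters are confusable, the side information lowers the rate if and only if $c$ exceeds the reciprocal of an average Bhattacharyya distance. Unbounded sub-logarithmic look-ahead gives exactly the zero-error rate. For super-logarithmic look-ahead up to $n^{1-\delta}$, the excess over the Slepian-Wolf rate is asymptotic to $\sqrt{2\sigma^2\log(n/\ell)/\ell}$ with an explicit $\sigma^2$. The converses permit non-causal encoders and any block error probability below one. They are based on conditional error probabilities of short windows and on auxiliary side-information channels. Binary sources with errors and erasures serve as examples.
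\end{abstract}

\section{Introduction}
\label{sec:intro}
Side information at a decoder lowers the rate needed to compress a memoryless source from $H(X)$ to $H(X|Y)$~\cite{SW73}. The classical decoder waits for the entire side-information string before it reproduces the first source symbol. Waiting is not always possible. For instance, a description stored in advance might be used to correct a noisy stream while that stream arrives.

\subsection{Limited Look-Ahead}
Weissman and El Gamal~\cite{WEG06} introduced the following model. The encoder maps the whole source string $X^n$ to a message $M$. The decoder computes $\hat X_i$ from $M$ and the side information $Y^{i+\ell}$, where $\ell$ is the \emph{look-ahead}. The entire string should be correct with high probability. Two results of~\cite{WEG06} are:
\begin{itemize}
\item if $\ell$ is fixed and $P_{XY}$ is strictly positive, then the minimum rate is $H(X)$;
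\item if $\ell/\log n\to\infty$, then the minimum rate is $H(X|Y)$.
\end{itemize}
These results leave open how fast $\ell$ must grow before the side information is useful, how fast it must grow to achieve $H(X|Y)$, and which rates are possible in between. We are not aware of an earlier converse for unbounded look-ahead that improves on $H(X|Y)$.

\subsection{Block Codes and Error Exponents}
A natural scheme splits the source into blocks of length $\ell+1$. All blocks must be decoded correctly, so the error probability per block should be about $\ell/n$. For $\ell\approx c\log n$, one thus needs codes with error exponent $1/c$.

The error exponents of block codes with side information are developed in~\cite{Gallager76,CK11}. Rates can be averaged over blocks, so the relevant exponent is that of variable-rate codes. Chen, He, Jagmohan, and Lastras-Monta\~no~\cite{CHJL17} showed that it equals the reliability function of constant-composition channel codes. Our achievability proofs adapt these known constructions. The main task is to prove that general codes cannot do better.

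\subsection{Converses with Delay}
Converses for channel codes with a fixed delay go back to Pinsker~\cite{Pinsker67}; see also~\cite{Sahai08,Palaiyanur11,LTK17}. Chang and Sahai~\cite{CS07} treat source coding with side information. These papers give the decoder the past source symbols, apply an auxiliary channel, and then change measure over a short window. We use this idea too, but there are two obstacles.

First, the earlier encoders are causal, whereas our message may depend on all of $X^n$. Second, the earlier bounds concern symbol errors. A block error probability $\eps$ does not imply symbol error probabilities near $\eps/n$, because all symbol errors might occur together.

We therefore work with the error probability of a window \emph{conditioned} on the source and the past side information. An exponential martingale bound shows that these conditional probabilities have a bounded sum on an event of constant probability. We condition on this event, in the manner of~\cite{TW20}, and apply the chain rule for entropy. All our converses follow from the resulting inequality by choosing the auxiliary channel.

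\subsection{Organization}
Table~\ref{table:results} summarizes the results, using the quantities defined in Sec.~\ref{sec:prelim}. Sec.~\ref{sec:ach} gives two code constructions, and Sec.~\ref{sec:conv} develops the converse method. The rates are derived in Sec.~\ref{sec:log}--\ref{sec:other}.
\begin{itemize}
\item Theorem~\ref{thm:sp} gives the minimum rate for $\ell\approx c\log n$ and $c\ge1/\Ecr$.
\item Corollary~\ref{cor:iff} states that $H(X|Y)$ is achievable if and only if $\ell/\log n\to\infty$, provided $\sigma^2>0$.
\item Theorem~\ref{thm:threshold} identifies the exact $c$ above which the side information is useful.
\item Theorems~\ref{thm:slow} and~\ref{thm:fast} treat sub- and super-logarithmic look-ahead, respectively.
\end{itemize}
Sec.~\ref{sec:examples} evaluates the rates for binary sources, and Sec.~\ref{sec:concl} lists what remains open. In particular, for $1/\EB<c<1/\Ecr$ we have bounds but not the exact rate; see Remark~\ref{rem:gap}. The Appendix proves a zero-rate bound for channel codes.

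\begin{table}[t]
\centering
\caption{Minimum Rates for Unbounded Look-Ahead}
\label{table:results}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c}
\bf Look-ahead & \bf Rate & \bf Thm. \\ \hline
$o(\log n)$ & $H(X)-C_0$ & \ref{thm:slow} \\
$c\log n$, $c\le 1/\EB$ & $H(X)$ & \ref{thm:threshold} \\
$c\log n$, $c>1/\EB$ & less than $H(X)$ & \ref{thm:threshold} \\
$c\log n$, $c\ge 1/\Ecr$ & $\Phi(1/c)$ & \ref{thm:sp} \\
$\log n\ll\ell\le n^{1-\delta}$ & $H(X|Y)+\sqrt{2\sigma^2\log(n/\ell)/\ell}$ & \ref{thm:fast} \\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}
\subsection{Notation and Model}
Logarithms are natural, and $h_2(\cdot)$ is the binary entropy function. We write $x^n=(x_1,\dots,x_n)$ and $x_{\set S}=(x_i:i\in\set S)$. The type of a word is its empirical distribution. Two distributions are \emph{$\delta$-close} if they differ by at most $\delta$ at every letter.

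The pairs $(X_i,Y_i)$ are independent and identically distributed (i.i.d.) with distribution $P(x)W(y|x)$ on the finite alphabet $\set X\times\set Y$. All letters of $\set X$ and $\set Y$ have positive probability. A code with look-ahead $\ell$ has
\begin{align}
 M=f(X^n)\in\set M,\quad \hat X_i=g_i\big(M,Y^{\min(n,i+\ell)}\big)
\end{align}
for $i=1,\dots,n$. Fix any $\eps\in(0,1)$, and let $R_n(\ell)$ be the minimum of $\frac1n\log|\set M|$ over all such codes with
\begin{align}
 \Pr{\hat X^n\ne X^n}\le\eps .
\end{align}
The look-ahead may depend on $n$, and limits are for $n\to\infty$. The rate $R_n(\ell)$ is non-increasing in $\ell$. The classical coding theorem and strong converse~\cite{CK11} give
\begin{align}
 H(X|Y)-o(1)\le R_n(\ell)\le H(X)+o(1).
 \label{eq:trivial}
\end{align}

\subsection{Auxiliary Channels}
An \emph{auxiliary channel} is a channel $V$ from $\set X$ to $\set Y$ with $V(y|x)=0$ whenever $W(y|x)=0$. Let $H_V$ be the conditional entropy of $X\sim P$ given the output of $V$, and define
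\begin{align}
 D_V&=\sum_{x,y}P(x)V(y|x)\log\frac{V(y|x)}{W(y|x)}\\
 \Phi(E)&=\max\{H_V: D_V\le E\},\quad E\ge0 .
\end{align}
The function $H_V$ is concave in $V$, the function $D_V$ is convex, and both are continuous on a compact set. Hence $\Phi$ is concave, non-decreasing, and continuous, with $\Phi(0)=H(X|Y)$. Let $\Ecr$ be the largest maximizer of $\Phi(E)-E$.

For $W(y|x)>0$, define
\begin{align}
 u(x,y)=-\log P_{X|Y}(x|y)+\E{\left.\log P_{X|Y}(x|Y)\right|X=x}
\end{align}
and let $\sigma^2=\E{u(X,Y)^2}$. This conditional variance also governs the redundancy of variable-rate block codes~\cite{HLYJC09}. If $P_{XY}$ is strictly positive, then $\sigma^2=0$ only if $X$ and $Y$ are independent.

\begin{lemma}\label{lem:tilt}
For small $\tau>0$, the auxiliary channel $V_\tau(y|x)=W(y|x)(1+\tau u(x,y))$ satisfies
\begin{align}
 D_{V_\tau}&=\tau^2\sigma^2/2+O(\tau^3)\label{eq:tiltD}\\
 H_{V_\tau}&\ge H(X|Y)+\tau\sigma^2-D_{V_\tau}.\label{eq:tiltH}
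\end{align}
Thus, if $\sigma^2>0$, then $\Ecr>0$ and $\Phi(E)>H(X|Y)$ for all $E>0$.
\end{lemma}
\begin{proof}
The function $u$ has zero mean for each $x$, so $V_\tau$ is a channel, and \eqref{eq:tiltD} is a Taylor expansion. Under $P\,V_\tau$, the mean of $-\log P_{X|Y}$ is $H(X|Y)+\tau\sigma^2$. This mean exceeds $H_{V_\tau}$ by a conditional divergence, which is at most the joint divergence $D_{V_\tau}$. The last claim follows by taking $\tau$ small.
\end{proof}

\subsection{Confusability}
Two words are \emph{confusable} if they can produce the same output of $W$. The Bhattacharyya distance of two letters is
\begin{align}
 d(a,b)=-\log\sum_y\sqrt{W(y|a)W(y|b)}
\end{align}
and it is finite exactly when $a$ and $b$ are confusable. Suppose this is true for all pairs of letters, e.g., because $P_{XY}$ is strictly positive. We then define
\begin{align}
 \EB=\max\sum_v\omega_v\sum_{a,b}p_v(a)\,p_v(b)\,d(a,b)
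 \label{eq:EB}
\end{align}
where the maximum is over finite mixtures of distributions $p_v$ on $\set X$ with weights $\omega_v$ and $\sum_v\omega_vp_v=P$. The maximum exists because the convex hull of the product distributions $p\otimes p$ is compact. We have $\EB>0$ if $X$ and $Y$ are dependent.

For general $W$, let $\alpha(N,\delta)$ be the largest number of pairwise non-confusable words of length $N$ whose types are $\delta$-close to $P$. The zero-error capacity for the type $P$ is~\cite{CK81}
\begin{align}
 C_0=\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\alpha(N,\delta).
\end{align}

\section{Achievable Rates}
\label{sec:ach}
Both constructions use blocks of length $\ell+1$. A block is decoded from its own side information, so the look-ahead constraint is met.

\subsection{Binning with a Reverse Model}
Let $q(x|y)$ be a conditional distribution that is positive whenever $W(y|x)>0$. For $0<\rho\le1$, define
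\begin{align}
 \varphi(a)=\frac1\rho\log\sum_{y:\,W(y|a)>0}W(y|a)\,q(a|y)^{-\rho}.
\end{align}
The following is a variable-rate form of Gallager's random-binning bound~\cite{Gallager76}.

\begin{proposition}\label{prop:bin}
Let $L=\ell+1$, $J=\lceil n/L\rceil$, and $t=\log J+\log\log n$. For all $n$ above a threshold that depends only on $\eps$ and $q$, we have
\begin{align}
 R_n(\ell)&\le\E{\varphi(X)}+\frac{\log n}{\sqrt n}\nonumber\\
 &\quad+\frac Jn\left[\frac t\rho+(|\set X|+1)\log(L+1)\right].
 \label{eq:bin}
\end{align}
\end{proposition}
\begin{proof}
Split the source into $J$ blocks of length at most $L$. For each block and each type, assign the words $x$ of that type independently and uniformly to
\begin{align*}
 \left\lceil\exp\left(t/\rho+\sum\nolimits_i\varphi(x_i)\right)\right\rceil
\end{align*}
bins. The encoder sends the type and bin of every block. The decoder chooses a word of that type and bin that maximizes $q(x|y)=\prod_iq(x_i|y_i)$.

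At most $1/q(x|y)$ words have a metric of at least $q(x|y)$. Using $\min(1,z)\le z^\rho$, the error probability for a block word $x$, averaged over the binning and the side information, is at most
\begin{align*}
 e^{-t}\prod_i e^{-\rho\varphi(x_i)}\,\E{\left.q(x_i|Y_i)^{-\rho}\right|X_i=x_i}=e^{-t}.
\end{align*}
Some binning thus has total error probability at most $Je^{-t}=1/\log n$.

Finally, the encoder gives up if $\sum_{i=1}^n\varphi(X_i)$ exceeds its mean by more than $\sqrt n\log n$. Since $\varphi$ is bounded uniformly in $\rho$, this has probability $O(1/\log^2n)$. Counting the remaining sequences of types and bins gives \eqref{eq:bin}.
\end{proof}

\begin{lemma}\label{lem:dual}
We have $\inf_q\E{\varphi(X)}=\max_V\,(H_V-D_V/\rho)$, where the infimum is over strictly positive $q$.
\end{lemma}
\begin{proof}
The variational formula for divergence gives
\begin{align*}
 \E{\varphi(X)}=\max_V\left[\sum_{x,y}P(x)V(y|x)\log\frac1{q(x|y)}-\frac{D_V}\rho\right].
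\end{align*}
The bracket is continuous, convex in $q$, and concave in $V$, and $V$ ranges over a compact convex set. Sion's minimax theorem~\cite{Sion58} lets us exchange the optimizations. The infimum of the sum over $q$ is $H_V$.
\end{proof}

\subsection{Covering with Channel Codes}
The next construction follows~\cite{Ahlswede80,CHJL17}. Define
\begin{align*}
 \zeta(\delta)=h_2(\delta)+\delta\log|\set X|+\max_{Q\le(1+\delta)P}\big[H(Q)-H(P)\big]
\end{align*}
where $Q$ ranges over distributions on $\set X$. Observe that $\zeta(\delta)\to0$ as $\delta\to0$.

\begin{proposition}\label{prop:cover}
Let $0<\delta<1/2$, $\ell\to\infty$, and $\ell=O(\log n)$. Suppose that for each large $n$ there is a channel code $\set C\subseteq\set X^N$ for $W$ such that
\begin{itemize}
\item $N/\ell\to1-\delta$ and $|\set C|\ge e^{Nr}$;
\item all codewords have the same type $Q\le(1+\delta)P$;
\item the maximal error probability is $o(1/n)$.
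\end{itemize}
Then $\limsup R_n(\ell)\le H(X)-r+\zeta(\delta)$.
\end{proposition}
\begin{proof}
Let $\set T$ be the set of words of length $N$ and type $Q$. A random coordinate permutation of $\set C$ contains a given word of $\set T$ with probability $|\set C|/|\set T|$. By the union bound, some $\lceil(1+\log|\set T|)|\set T|/|\set C|\rceil$ permuted copies of $\set C$ cover $\set T$.

Call a block of length $L=\ell+1$ \emph{regular} if each letter $a$ occurs at least $NQ(a)$ times. Since
\begin{align*}
 NQ(a)\le(1-\delta^2+o(1))\,LP(a),
\end{align*}
the fraction of irregular blocks tends to zero in probability. The encoder flags the irregular blocks and sends them uncoded, as well as any incomplete last block.

For a regular block, the encoder selects $N$ positions that carry a word of $\set T$. It sends these positions, the other $L-N$ letters, and the index of a copy of $\set C$ containing the selected word. This costs at most
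\begin{align*}
 L\big[h_2(\delta)+\delta\log|\set X|+H(Q)-r+o(1)\big]
\end{align*}
nats. The decoder applies the channel decoder of that copy. The total decoding error probability is $o(1)$, and the total length is at most $n[H(X)-r+\zeta(\delta)+o(1)]$ with probability tending to one.
\end{proof}

\section{A Converse Method}
\label{sec:conv}
Consider any code with look-ahead $\ell$ and error probability at most $\eps$. The three lemmas of this section are non-asymptotic.

\subsection{Blocks, Windows, and Hazards}
Choose an integer $b\ge1$ and define
\begin{align}
 L=b+\ell,\quad J=\lceil n/b\rceil,\quad K=\lceil L/b\rceil .
\end{align}
Extend the i.i.d.\ sequences to length $n'=n+L$; the code ignores the extra symbols. For $j=1,\dots,J$, let $k_j=(j-1)b$ and define the \emph{block} and \emph{window}
\begin{align*}
 \set B_j&=\{k_j+1,\dots,\min(n,k_j+b)\}\\
 \set S_j&=\{k_j+1,\dots,k_j+L\}.
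\end{align*}
The estimate $\hat X_{\set B_j}$ is a function of $(M,Y^{k_j},Y_{\set S_j})$. The \emph{hazard} of block $j$ is
\begin{align}
 \theta_j=\Pr{\left.\hat X_{\set B_j}\ne X_{\set B_j}\right|X^{n'},Y^{k_j}} .
\end{align}
The side-information channel is memoryless, so $\theta_j$ is a function of $(M,Y^{k_j},X_{\set S_j})$. Define the constants
\begin{align}
 \kappa=\log\frac2{1-\eps},\quad A=K(\kappa+\log K).
\end{align}

\begin{lemma}\label{lem:hazard}
The event
\begin{align}
 \set E=\left\{\hat X^n=X^n\right\}\cap\left\{\sum\nolimits_{j=1}^J\theta_j\le A\right\}
\end{align}
has probability at least $e^{-\kappa}$.
\end{lemma}
\begin{proof}
Let $G_j$ be the indicator that block $j$ is correct. We have
\begin{align}
 \E{\left.G_je^{\theta_j}\right|X^{n'},Y^{k_j}}=(1-\theta_j)e^{\theta_j}\le1 .
 \label{eq:step}
\end{align}
Both $G_j$ and $\theta_j$ are functions of $(X^{n'},Y^{k_j+L})$, and $k_j+L\le k_{j+K}$. Consider the indices $j$ in one residue class modulo $K$. Applying \eqref{eq:step} from the last index to the first shows that $\prod_jG_je^{\theta_j}$ has mean at most one.

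By Markov's inequality, the probability that $\hat X^n=X^n$ and that the hazards of this class sum to more than $A/K$ is at most $e^{-A/K}=e^{-\kappa}/K$. There are at most $K$ classes, so $\Pr{\set E}\ge1-\eps-e^{-\kappa}=e^{-\kappa}$.
\end{proof}

\subsection{Auxiliary Side Information}
Fix an auxiliary channel $V$ and $0\le\lambda\le1$. We add variables $Z_i$ so that the triples $(X_i,Y_i,Z_i)$ are i.i.d. Given $X_i=x$, the variable $Z_i$ is the erasure $\star$ with probability $1-\lambda$, and it is $y$ with probability $\lambda V(y|x)$. The dependence of $Y_i$ and $Z_i$ given $X_i$ may be chosen freely. We have
\begin{align}
 H(X|Z)=\lambda H_V+(1-\lambda)H(X).
 \label{eq:HXZ}
\end{align}

A tilde marks quantities computed under the distribution conditioned on $\set E$. By Lemma~\ref{lem:hazard}, we have
\begin{align}
 \Prt{\set F}\le e^\kappa\,\Pr{\set F}
 \label{eq:dominate}
\end{align}
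for all events $\set F$. The divergence of the conditioned distribution from the original one is thus at most $\kappa$. By the chain rule, the same bound holds for the divergences of their marginals and for their conditional divergences.

\begin{lemma}\label{lem:entropy}
Let $U_j=\Ht(X_{\set B_j}|M,Y^{k_j},Z_{\set S_j})$. Then
\begin{align}
 \log|\set M|&\ge nH(X|Z)-\sum_{j=1}^JU_j\nonumber\\
 &\quad-(J+1)\kappa-\sqrt{e^\kappa n|\set X|}.
 \label{eq:entropy}
\end{align}
\end{lemma}
\begin{proof}
We start from
\begin{align}
 \log|\set M|\ge\Ht(X^n|Z^{n'})-\Ht(X^n|M,Z^{n'}).
 \label{eq:start}
\end{align}
Let $\Sigma=-\sum_{i=1}^n\log P_{X|Z}(X_i|Z_i)$. The first entropy in \eqref{eq:start} is the conditioned mean of $\Sigma$ minus a conditional divergence that is at most $\kappa$. Under the original distribution, $\Sigma$ has mean $nH(X|Z)$. Its variance is at most $n|\set X|$ because $p\log^2p\le1$ for $0\le p\le1$. The Cauchy-Schwarz inequality and \eqref{eq:dominate} give
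\begin{align}
 \Ht(X^n|Z^{n'})\ge nH(X|Z)-\sqrt{e^\kappa n|\set X|}-\kappa .
\end{align}

Expand the second entropy in \eqref{eq:start} over the blocks. Writing $k=k_j$, the term for block $j$ satisfies
\begin{align}
 &\Ht(X_{\set B_j}|M,X^k,Z^{n'})\nonumber\\
 &\quad\le U_j+\tilde I(X_{\set B_j};Y^k|M,X^k,Z^{n'})\nonumber\\
 &\quad\overset{(a)}{\le}U_j+\tilde I(X^{n'},Z^{n'};Y^k|X^k,Z^k)
 \overset{(b)}{\le}U_j+\kappa .
\end{align}
Step $(a)$ holds because $M$ is a function of $X^n$. For step $(b)$, the mutual information is at most the conditional divergence of $\tilde P_{Y^k|X^{n'}Z^{n'}}$ from $\prod_{i\le k}P_{Y|XZ}(y_i|x_i,z_i)$. This product is the original conditional distribution of $Y^k$, so the divergence is at most $\kappa$.
\end{proof}

\subsection{Change of Measure}
It remains to bound the $U_j$. Given $(m,y^{k_j},x_{\set S_j},z_{\set S_j})$, form a window of side information as follows: use $z_i$ wherever $z_i\ne\star$, and draw the other symbols independently from $W(\cdot|x_i)$. Let
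\begin{align}
 \theta_j'(m,y^{k_j},x_{\set S_j},z_{\set S_j})
\end{align}
be the probability that the decoder, given $m$, $y^{k_j}$, and this window, does not output $x_{\set B_j}$. We write $\theta_j'$ for its value at $(M,Y^{k_j},X_{\set S_j},Z_{\set S_j})$. For $\lambda=1$, it is simply the indicator that the decoder fails when fed $Z_{\set S_j}$.

Define $\iota_i=\log[V(Z_i|X_i)/W(Z_i|X_i)]$ if $Z_i\ne\star$, and $\iota_i=0$ otherwise. The $\iota_i$ are i.i.d.\ and bounded, with mean $\lambda D_V$.

\begin{lemma}\label{lem:change}
For all $\beta>0$ and real $T$, we have
\begin{align}
 \frac1J\sum_{j=1}^J\Prt{\theta_j'>\beta}
 \le2\sqrt{\frac{Ae^{\kappa+T}}{\beta J}}+e^\kappa\,\Pr{\sum_{i=1}^L\iota_i>T}.
 \label{eq:change}
\end{align}
\end{lemma}
\begin{proof}
Condition on $(X^{n'},Y^{k_j})$. If $Z_{\set S_j}$ were generated with $W$ in place of $V$, then $\theta_j'$ would have mean $\theta_j$. The event $\{\theta_j'>\beta\}$ would then have probability at most $\theta_j/\beta$. The likelihood ratio of the two distributions of $Z_{\set S_j}$ is $\exp(\sum_{i\in\set S_j}\iota_i)$. For any $s>0$, we thus have
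\begin{align*}
 \Pr{\theta_j'>\beta,\;\theta_j\le s}\le\frac{e^Ts}\beta+\Pr{\sum_{i=1}^L\iota_i>T}.
\end{align*}
Moreover, at most $A/s$ hazards exceed $s$ on $\set E$. By \eqref{eq:dominate}, the left side of \eqref{eq:change} is at most
\begin{align*}
 \frac A{sJ}+\frac{e^{\kappa+T}s}\beta+e^\kappa\,\Pr{\sum_{i=1}^L\iota_i>T}.
\end{align*}
Minimizing over $s$ completes the proof.
\end{proof}

\begin{remark}\label{rem:list}
We use the following form of Fano's inequality. Suppose $(M,Y^{k_j},Z_{\set S_j})$ determines a list of at most $\nu$ words, and this list misses $X_{\set B_j}$ with conditioned probability $p_j$. Then
\begin{align}
 U_j\le\log2+\log\nu+p_j\,b\log|\set X| .
 \label{eq:fano}
\end{align}
We always choose $b$ proportional to $\ell$, so $K$ and $A$ stay bounded as $n$ grows.
\end{remark}

\section{Logarithmic Look-Ahead}
\label{sec:log}
\subsection{The Minimum Rate}
\begin{theorem}\label{thm:sp}
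Suppose $\ell/\log n\to c$ where $0<c<\infty$. Then
\begin{align}
 \liminf R_n(\ell)\ge\Phi(1/c).
 \label{eq:sp}
\end{align}
If $1/c\le\Ecr$, then
\begin{align}
 \lim R_n(\ell)=\Phi(1/c).
 \label{eq:exact}
\end{align}
If $1/c>\Ecr$, then $\limsup R_n(\ell)\le\Phi(\Ecr)+1/c-\Ecr$.
\end{theorem}
\begin{proof}
For the converse, choose $V$ with $D_V<1/c$, and choose $0<\eta<1$ with $c(1+\eta)(D_V+\eta)<1$. Apply Lemma~\ref{lem:change} with
\begin{align*}
 b=\lceil\eta\ell\rceil,\quad\lambda=1,\quad\beta=1/2,\quad T=L(D_V+\eta).
\end{align*}
We have $J=n^{1-o(1)}$ and $e^T=n^{c(1+\eta)(D_V+\eta)+o(1)}$, so $e^T/J\to0$. The last term of \eqref{eq:change} vanishes by the law of large numbers. The decoder fed with $Z_{\set S_j}$ thus fails with conditioned probability $o(1)$, on average over $j$.

Now \eqref{eq:fano} with $\nu=1$ gives $\sum_jU_j=o(n)$. Since $J=o(n)$, Lemma~\ref{lem:entropy} gives $\liminf R_n(\ell)\ge H_V$. Optimizing $V$ and using the continuity of $\Phi$ proves \eqref{eq:sp}.

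For achievability, write $E=1/c$. Proposition~\ref{prop:bin} and Lemma~\ref{lem:dual} show that, for $0<\rho\le1$,
\begin{align}
 \limsup R_n(\ell)\le\max_{E'\ge0}\left[\Phi(E')+\frac{E-E'}\rho\right].
 \label{eq:upper}
\end{align}
If $E\le\Ecr$, then the left derivative of $\Phi$ at $E$ is finite and at least one. Choose $1/\rho$ as this derivative. By concavity, the maximum in \eqref{eq:upper} is at $E'=E$, which proves \eqref{eq:exact}. If $E>\Ecr$, choose $\rho=1$.
\end{proof}

\begin{remark}
We have $H_V=H(X)-I(P,V)$, where $I(P,V)$ is the mutual information across $V$. Thus $H(X)-\Phi(\cdot)$ is the inverse of the sphere-packing exponent of $W$ for the composition $P$. The limit \eqref{eq:exact} does not depend on $\eps$, i.e., the strong converse holds.
\end{remark}

\begin{corollary}\label{cor:iff}
If $\sigma^2>0$, then $R_n(\ell)\to H(X|Y)$ if and only if $\ell/\log n\to\infty$.
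\end{corollary}
\begin{proof}
Sufficiency is due to~\cite{WEG06}. It also follows from \eqref{eq:trivial}, monotonicity in $\ell$, and \eqref{eq:exact} with $c\to\infty$. Conversely, suppose $\ell\le c\log n$ for some $c$ and infinitely many $n$. For these $n$, monotonicity and \eqref{eq:sp} give $R_n(\ell)\ge\Phi(1/c)-o(1)$. Lemma~\ref{lem:tilt} states that $\Phi(1/c)>H(X|Y)$.
\end{proof}

\subsection{When Side Information Becomes Useful}
The bound \eqref{eq:sp} can be loose for small $c$. To improve it, we use the zero-rate bound of Shannon, Gallager, and Berlekamp~\cite{SGB67} in a constant-composition form; see Bondaschi and Dalai~\cite{BD19}. We need the following uniform version.

\begin{lemma}\label{lem:zero}
Suppose all pairs of letters are confusable. For every $\eta>0$, there are $\delta>0$ and an integer $\nu$ with the following property. Any channel code with $\nu$ codewords, not necessarily distinct, whose length is $N\ge\nu$ and whose types are $\delta$-close to $P$, has maximal error probability greater than $e^{-N(\EB+\eta)}$.
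\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\begin{theorem}\label{thm:threshold}
Suppose all pairs of letters are confusable, $X$ and $Y$ are dependent, and $\ell/\log n\to c$ where $0\le c<\infty$.
\begin{enumerate}
\item If $c\le1/\EB$, then $\lim R_n(\ell)=H(X)$.
\item If $c>1/\EB$, then $\limsup R_n(\ell)<H(X)$.
\item If $0\le\lambda<1$ and $c\,[\lambda D_V+(1-\lambda)\EB]<1$, then
\begin{align}
 \liminf R_n(\ell)\ge\lambda H_V+(1-\lambda)H(X).
 \label{eq:line}
\end{align}
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with part 3. By monotonicity in $\ell$, we may assume $c>0$. Choose $0<\eta<1$ so that
\begin{align}
 c(1+\eta)\big[\lambda D_V+(1-\lambda)\EB+3\eta\big]<1
 \label{eq:eta}
\end{align}
and take $\delta,\nu$ from Lemma~\ref{lem:zero}. Set
\begin{align*}
 b=\lceil\eta\ell\rceil,\quad T=L(\lambda D_V+\eta),\quad
 \beta=e^{-L[(1-\lambda)\EB+2\eta]}.
\end{align*}
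By \eqref{eq:eta}, we have $e^T/(\beta J)\to0$, so the right side of \eqref{eq:change} vanishes.

Fix $0<\xi<1-\lambda$ with $\xi(\EB+\eta)\le\eta$. Given $(m,y^{k_j},z_{\set S_j})$, let $N$ be the number of erasures in $z_{\set S_j}$. Call $x_{\set S_j}$ \emph{admissible} if
\begin{itemize}
\item $|N-(1-\lambda)L|\le\xi L$;
\item its type on the erased positions is $\delta$-close to $P$;
\item $\theta_j'(m,y^{k_j},x_{\set S_j},z_{\set S_j})\le\beta$.
\end{itemize}
By Lemma~\ref{lem:change}, the law of large numbers, and \eqref{eq:dominate}, the true $X_{\set S_j}$ is admissible with conditioned probability $1-o(1)$, on average over $j$.

Suppose $\nu$ admissible words have distinct restrictions to $\set B_j$. Their restrictions to the erased positions form a channel code of length $N$. To decode it, fill the other positions with the $z_i$ and apply the source decoder for block $j$. The maximal error probability is at most
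\begin{align*}
 \beta\le e^{-N(\EB+\eta)}
\end{align*}
by the choice of $\xi$. For large $n$ we have $N\ge\nu$, which contradicts Lemma~\ref{lem:zero}. The admissible words therefore give a list of fewer than $\nu$ candidates for $X_{\set B_j}$. Now \eqref{eq:fano} gives $\sum_jU_j=o(n)$, and Lemma~\ref{lem:entropy} with \eqref{eq:HXZ} proves \eqref{eq:line}.

For part 1, choose $V=W$ in part 3. Every $0<\lambda<1$ is permitted if $c\EB\le1$. Let $\lambda\to0$ and use \eqref{eq:trivial}.

For part 2, choose $\eta>0$ with $c(\EB-2\eta)>1$, and take an optimal mixture in \eqref{eq:EB}. Split $N$ positions into groups of sizes $\omega_vN+O(1)$, and draw words with independent letters, using $p_v$ in group $v$. By Hoeffding's inequality, there is a $\gamma>0$ such that two independent words satisfy
\begin{align}
 \sum\nolimits_id(x_i,x_i')\ge N(\EB-\eta)
 \label{eq:dist}
\end{align}
except with probability $e^{-\gamma N}$, for large $N$.

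Fix $0<r<\min(\eta,\gamma/4)$. Next, fix $0<\delta<1/2$ with $\zeta(\delta)<r$ and $(1-\delta)c(\EB-2\eta)>1$. Let $N=\lfloor(1-\delta)\ell\rfloor$ and draw $\lceil e^{2rN}\rceil$ words. With probability tending to one, all pairs satisfy \eqref{eq:dist}, and at least half of the words have a type $Q\le(1+\delta)P$. There are polynomially many types, so $\lceil e^{rN}\rceil$ of these words share a type.

The union-Bhattacharyya bound shows that this code has maximal error probability at most $e^{-N(\EB-2\eta)}=o(1/n)$. Proposition~\ref{prop:cover} gives $\limsup R_n(\ell)\le H(X)-r+\zeta(\delta)$, which is less than $H(X)$.
\end{proof}

\begin{remark}
The bound \eqref{eq:line} is the counterpart of the straight-line bound in~\cite{SGB67}.
\end{remark}

\begin{remark}\label{rem:gap}
Theorems~\ref{thm:sp} and~\ref{thm:threshold} do not determine the rate for $1/\EB<c<1/\Ecr$. This interval corresponds to channel coding between zero rate and the critical rate. Proposition~\ref{prop:cover} converts constant-composition channel codes into source codes. A converse matching the random-coding and expurgated rates on this interval would thus determine the reliability function of $W$ for the composition $P$. To our knowledge, that problem is open even for the binary symmetric channel.
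\end{remark}

\section{Slower and Faster Growth}
\label{sec:other}
\subsection{Sub-Logarithmic Look-Ahead}
\begin{theorem}\label{thm:slow}
If $\ell\to\infty$ and $\ell/\log n\to0$, then
\begin{align}
 \lim R_n(\ell)=H(X)-C_0 .
 \label{eq:slow}
\end{align}
\end{theorem}
\begin{proof}
For the converse, fix $\delta>0$ and $0<\eta<1$. Choose $b=\lceil\ell/\eta\rceil$ and $\lambda=0$. Let $w$ be the smallest positive entry of $W$. A non-zero hazard is at least $w^L=n^{-o(1)}$. On $\set E$, at most $Aw^{-L}=o(J)$ hazards are therefore non-zero.

Given $(m,y^{k_j})$, consider the words $x_{\set S_j}$ that have zero hazard and a type $\delta$-close to $P$. Two such words that differ on $\set B_j$ are not confusable, since the decoder is correct for every output of either word. They thus give a list of at most $\alpha(L,\delta)$ candidates for $X_{\set B_j}$. This list misses with conditioned probability $o(1)$, on average over $j$. Lemma~\ref{lem:entropy} and \eqref{eq:fano} give
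\begin{align*}
 R_n(\ell)\ge H(X)-(1+\eta)\frac{\log\alpha(L,\delta)}L-o(1).
\end{align*}
Now let $n\to\infty$, followed by $\delta\to0$ and $\eta\to0$.

For achievability, fix $0<\delta<1/2$. The definition of $C_0$ provides a zero-error code of some length $N_0$ and rate at least $C_0-\delta$, whose words share a type $Q\le(1+\delta)P$. Here we used that restricting to one type costs only $O(\log N_0/N_0)$ in rate. Cartesian powers of this code satisfy the conditions of Proposition~\ref{prop:cover}. Let $\delta\to0$.
\end{proof}

\begin{remark}
The limit \eqref{eq:slow} is the complementary graph entropy of the confusability graph. It is the minimum rate of variable-length codes with \emph{zero} error and unlimited look-ahead~\cite{KTRR03}. Permitting errors thus gives no rate gain if the look-ahead is sub-logarithmic.
\end{remark}

\subsection{Super-Logarithmic Look-Ahead}
\begin{theorem}\label{thm:fast}
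Suppose $\sigma^2>0$, $\ell/\log n\to\infty$, and $\ell\le n^{1-\delta}$ for some fixed $\delta>0$. Then
\begin{align}
 R_n(\ell)=H(X|Y)+(1+o(1))\sqrt{\frac{2\sigma^2\log(n/\ell)}\ell}.
 \label{eq:fast}
\end{align}
\end{theorem}
\begin{proof}
Write $\Lambda=\log(n/\ell)$, so that $\delta\log n\le\Lambda\le\log n$. For achievability, apply Proposition~\ref{prop:bin} with $q=P_{X|Y}$. Expanding the cumulant generating function gives
\begin{align*}
 \E{\varphi(X)}=H(X|Y)+\rho\sigma^2/2+O(\rho^2).
\end{align*}
Choose $\rho=\sqrt{2\Lambda/(\sigma^2\ell)}$, which tends to zero. We have $Jt/n=(1+o(1))\Lambda/\ell$, and the terms $\log n/\sqrt n$ and $(\log\ell)/\ell$ are $o(\rho)$. Thus \eqref{eq:bin} gives the upper bound in \eqref{eq:fast}.

For the converse, fix $0<\eta<1/2$ and choose $b=\lceil\eta\ell\rceil$, $\lambda=1$, and $V=V_\tau$ from Lemma~\ref{lem:tilt}, where
\begin{align}
 L\tau^2\sigma^2/2=(1-2\eta)\Lambda .
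 \label{eq:tau}
\end{align}
Observe that $\tau\to0$. Let $C=\max|u(x,y)|$, and couple $Y_i$ and $Z_i$ given $X_i$ so that $\Pr{Y_i\ne Z_i}\le C\tau$.

Apply Lemma~\ref{lem:change} with $\beta=1/2$ and $T=(1-\eta)\Lambda$. Since $J\ge n/\ell$, we have $e^T/J\le e^{-\eta\Lambda}$. The sum $\sum_{i=1}^L\iota_i$ has mean $(1-2\eta+o(1))\Lambda$ by \eqref{eq:tiltD}, and its terms are $O(\tau)$. Hoeffding's inequality and \eqref{eq:tau} show that its probability of exceeding $T$ is exponentially small in $\Lambda$. Hence there is a $\gamma>0$ such that, for large $n$,
\begin{align}
 \frac1J\sum_{j=1}^J\Prt{\theta_j'>1/2}\le n^{-\gamma}.
 \label{eq:poly}
\end{align}

Fano's inequality is now too weak, since $n^{-\gamma}$ may exceed $\tau$. We instead use the coupling. Let $\Delta_j$ count the positions in $\set S_j$ with $Y_i\ne Z_i$, and distinguish three cases.
\begin{itemize}
\item If $\theta_j'\le1/2$, then $(M,Y^{k_j},Z_{\set S_j})$ determines $X_{\set B_j}$.
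\item If $\theta_j'>1/2$ and $\Delta_j\le2C\tau L$, then $Z_{\set S_j}$ leaves at most $(L|\set Y|+1)^{2C\tau L}$ values for $Y_{\set S_j}$. Moreover, $(M,Y^{k_j},Y_{\set S_j})$ determines $X_{\set B_j}$, because the decoder is correct on $\set E$.
\item The remaining case has conditioned probability at most $e^{\kappa-C\tau L/3}$, by the Chernoff bound and \eqref{eq:dominate}.
\end{itemize}
Specifying the case costs at most $\log3$ nats. Using \eqref{eq:poly}, we obtain
\begin{align*}
 \frac1n\sum_{j=1}^JU_j=O\left(\frac1\ell+\tau n^{-\gamma}\log n+e^{-C\tau L/3}\right)=o(\tau)
\end{align*}
where the last step uses $\tau\sqrt L\to\infty$. The other error terms in \eqref{eq:entropy}, divided by $n$, are $O(1/\ell+1/\sqrt n)=o(\tau)$. Lemmas~\ref{lem:tilt} and~\ref{lem:entropy} therefore give
\begin{align*}
 R_n(\ell)-H(X|Y)&\ge(1-o(1))\,\tau\sigma^2\\
 &=(1-o(1))\sqrt{\frac{1-2\eta}{1+\eta}\cdot\frac{2\sigma^2\Lambda}\ell}.
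\end{align*}
Finally, let $\eta\to0$.
\end{proof}

\section{Binary Sources}
\label{sec:examples}
Let $X$ be a uniform bit, and write $d_2(\cdot\|\cdot)$ for the binary divergence. For both examples below, concavity and symmetry let us restrict attention to symmetric $V$. Also, \eqref{eq:EB} gives $\EB=d(0,1)/2$.

\subsection{Errors}
Suppose $W$ is a binary symmetric channel with crossover probability $0<p<1/2$. We compute
\begin{align}
 \EB&=-\tfrac14\log\big(4p(1-p)\big)\\
 \Ecr&=d_2(p_{\rm cr}\|p),\quad p_{\rm cr}=\frac{\sqrt p}{\sqrt p+\sqrt{1-p}}\\
 \sigma^2&=p(1-p)\log^2\frac{1-p}p .
\end{align}
For $c\ge1/\Ecr$, the minimum rate is $h_2(s)$ where $p<s\le p_{\rm cr}$ solves $d_2(s\|p)=1/c$.

For example, $p=0.11$ has the Slepian-Wolf rate $0.50$ bits. The side information is useless up to $c\approx4.27$. The formula $h_2(s)$ applies from $c\approx11.5$ on, where the rate is approximately $0.83$ bits. At $c=20$, the rate is still approximately $0.76$ bits.

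\subsection{Erasures}
Suppose $W$ erases its input with probability $0<p<1$. The two letters are confusable, although $P_{XY}$ has zeros. We compute $\EB=\frac12\log(1/p)$, so the side information is useful if and only if
\begin{align}
 c>\frac2{\log(1/p)} .
\end{align}
We further have $\Ecr=d_2(p_{\rm cr}\|p)$ with $p_{\rm cr}=2p/(1+p)$. For $c\ge1/\Ecr$, the minimum rate is $s$ bits, where $p<s\le p_{\rm cr}$ solves $d_2(s\|p)=1/c$.

\section{Conclusions}
\label{sec:concl}
The minimum rate of lossless compression with limited side-information look-ahead changes on the scale $\ell=c\log n$. Below this scale, it is the zero-error rate. The Slepian-Wolf rate is reached only above this scale, apart from sources with $\sigma^2=0$. We determined the constant at which side information starts to help for sources with confusable letters, the exact rate for all large $c$, and the leading excess rate for faster growth. In each case, codes that treat blocks of length $\ell+1$ separately are asymptotically optimal.

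Two questions remain. The first is the exact rate for the values of $c$ not covered by Theorems~\ref{thm:sp} and~\ref{thm:threshold}; in particular, we do not know whether separate block coding is optimal there. The second is to extend Theorem~\ref{thm:fast} to look-ahead $\ell=n^{1-o(1)}$.

\section*{Appendix\\Proof of Lemma~\ref{lem:zero}}
The argument uses Ramsey's theorem and the idea of Koml\'os' lemma~\cite{Komlos90}, as in~\cite{BD19}. Suppose the lemma fails for some $\eta>0$. There is then a sequence of codes whose sizes and lengths $N$ tend to infinity, whose types tend uniformly to $P$, and whose maximal error probabilities are at most $e^{-N(\EB+\eta)}$.

Order the codewords, and color each pair by its ordered joint type, quantized on a grid that is refined sufficiently slowly. By Ramsey's theorem and compactness, we may pass to subcodes and a subsequence such that
\begin{itemize}
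\item the codes have $2m$ words, where $m\to\infty$;
\item the joint types of all pairs, with the earlier word first, converge uniformly to one distribution $\pi$.
\end{itemize}
Let $p_i$ and $p_i'$ be the empirical distributions of the $i$th letters of the first and last $m$ words, respectively. Write $\langle\cdot\rangle$ for the average over $i=1,\dots,N$. We have $\langle p_i(a)p_i'(b)\rangle\to\pi(a,b)$.

The averages $\langle p_i(a)^2\rangle$ and $\langle p_i'(a)^2\rangle$ both tend to $\pi(a,a)$, since pairs of a word with itself contribute at most $1/m$. Hence
\begin{align*}
 \big\langle(p_i(a)-p_i'(a))^2\big\rangle\to0
\end{align*}
for all $a$. The Cauchy-Schwarz inequality now gives $\langle p_i(a)p_i(b)\rangle\to\pi(a,b)$. Thus $\pi$ is a mixture of products $p\otimes p$ with marginal $P$. In particular, $\pi$ is symmetric and
\begin{align}
 \sum_{a,b}\pi(a,b)\,d(a,b)\le\EB .
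 \label{eq:plotkin}
\end{align}

Define the distributions
\begin{align*}
 V_{ab}(y)=e^{d(a,b)}\sqrt{W(y|a)W(y|b)} .
\end{align*}
They satisfy $V_{ab}=V_{ba}$ and
\begin{align*}
 D\big(V_{ab}\|W(\cdot|a)\big)+D\big(V_{ab}\|W(\cdot|b)\big)=2d(a,b).
\end{align*}
Since $\pi$ is symmetric, each of these two divergences has $\pi$-average equal to the left side of \eqref{eq:plotkin}.

Take two codewords $x,x'$ and let $Q=\prod_iV_{x_ix_i'}$. Their decoding sets are disjoint, so one of the two error sets has $Q$-probability at least $1/2$. Under $Q$, the log-likelihood ratio of $Q$ to the output distribution of that codeword is a sum of $N$ independent bounded terms. Its mean is at most $N(\EB+o(1))$, so it exceeds $N(\EB+\eta/2)$ with probability $o(1)$. The error probability of that codeword is therefore at least
\begin{align*}
 \big(\tfrac12-o(1)\big)\,e^{-N(\EB+\eta/2)} .
\end{align*}
This exceeds $e^{-N(\EB+\eta)}$ for large $N$, which is a contradiction.

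\end{document}
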